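# Quantification over Action Frames is Either Unrestricted or Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbitrary public announcement logic (APAL) is undecidable, whereas arbitrary action model logic (AAML) is decidable and has a finitary axiomatisation. Between them lies one logic for every class of finite $S5$ action frames, with a quantifier over the actions built on those frames. We show that, for two or more agents, AAML is the only decidable logic in this family. If every finite tree embeds in a frame of the class, the logic is AAML. Otherwise it is undecidable, its validities over finite models are not recursively enumerable, and with common knowledge its satisfiability problem is $\Sigma^1_1$-hard. For two agents, and for frames of bounded size, $\Sigma^1_1$-hardness holds without common knowledge. In particular, AAML is the only two-agent logic in the family that has a finitary axiomatisation.

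## 1 Introduction

**Quantified Dynamic Epistemic Logics.** A public announcement [17] tells all agents the same thing at once. Action models [3] describe more general communication. They consist of a *frame*, which says which events each agent can tell apart, and a *precondition* for each event. The frame is thus the means of communication, and the preconditions are the messages.

To ask whether *some* communication achieves a goal, one adds a quantifier to the language (see [6] for a survey). In APAL [2] it ranges over public announcements, that is, over actions on the one-event frame. In AAML [11] it ranges over actions on all frames. Many systems fall in between: the number of events may be bounded, or one agent may overhear everything that another is told. Every class $\mathcal F$ of frames gives such a logic, which we call $\mathsf{AAL}(\mathcal F)$.

**Some Logical Properties of the Quantifiers.** The two extremes behave very differently. AAML reduces effectively to epistemic logic [11, 12, 8]. APAL is undecidable [7], even for two agents [1]. The finitary proof system of [2] is unsound [14], although a variant of APAL with memory does have a finitary axiomatisation [4]. Galimullin and Kuijer [9] proved that satisfiability of APAL with common knowledge is $\Sigma^1_1$-hard, so that this logic has no finitary axiomatisation. They left the same question without common knowledge open. These results do not say where, between public and arbitrary communication, the good behaviour begins.

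**Overview of the paper and our result.** We show that it begins only at the very end. Call $\mathcal F$ *universal* if every finite tree embeds in one of its frames. Then $\mathsf{AAL}(\mathcal F)$ is AAML. *Every* other class gives an undecidable logic, which has no finitary axiomatisation over finite models. With two agents, or with frames of bounded size, satisfiability is $\Sigma^1_1$-hard, which rules out a finitary axiomatisation over all models as well. The smallest instance answers the question of [9] for APAL.

The main difficulty is that we know nothing about $\mathcal F$ except that it omits some tree. Earlier reductions rely on a public announcement treating a state in the same way however the state is reached. Other actions can copy states, and so pull apart the cycles that make up a grid. We prove that every non-universal class has a *bottleneck*, a place where only boundedly many copies fit. A formula that demands the maximal number of copies at each step of a path forces one of them to stay where it started. This gives a test for whether two paths have the same end.

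Building a grid up to modal equivalence comes from [7, 1], and the use of recurring tilings for announcement logics from [15, 9]. We also use the fact, central to [14, 4], that an announcement can make distinguishable states indistinguishable.

**Outline of the paper.** Section 2 defines the logics. Section 3 treats universal classes and finds a bottleneck in every other class. Section 4 contains the reductions and the main theorem, and Section 5 lists what remains open.

## 2 Logics of Arbitrary Actions

Fix a finite set $A$ of at least two agents and a countably infinite set of propositional variables. The *epistemic* formulas are built from variables by $\neg$, $\wedge$ and $\square_c$ for $c\in A$. We write $\square\varphi$ for $\bigwedge_{c\in A}\square_c\varphi$.

**Definition 2.1.** A *model* $M=(S,\sim,V)$ has a non-empty set of states, an equivalence relation $\sim_c$ for each agent, and a valuation. A *frame* $F$ is a finite non-empty set of *events* with an equivalence relation $\sim_c$ for each agent. In both cases the classes of $\sim_c$ are called *$c$-cells*.

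A *precondition function* $\mathit{pre}$ on $F$ assigns an epistemic formula to each event. The model $M\otimes\mathit{pre}$ consists of the pairs $(s,e)$ with $M_s\models\mathit{pre}(e)$. We put $(s,e)\sim_c(t,f)$ iff $s\sim_c t$ and $e\sim_c f$, and $(s,e)$ satisfies the same variables as $s$.

**Definition 2.2.** Let $\mathcal F$ be a non-empty class of frames. The language of $\mathsf{AAL}(\mathcal F)$ is
$$\varphi::=p\mid\neg\varphi\mid(\varphi\wedge\varphi)\mid\square_c\varphi\mid[\varphi]\varphi\mid[\mathcal F]\varphi .$$
The logic $\mathsf{AALC}(\mathcal F)$ also has the common knowledge operators $\blacksquare_G$, with duals $\blacklozenge_G$. Knowledge and common knowledge are interpreted as usual, and:

- $M_s\models[\psi]\varphi$ iff $M_s\models\psi$ implies $M^\psi_s\models\varphi$, where $M^\psi$ is the restriction of $M$ to the states satisfying $\psi$.
- $M_s\models[\mathcal F]\varphi$ iff $(M\otimes\mathit{pre})_{(s,e)}\models\varphi$ for every $F\in\mathcal F$, every $\mathit{pre}$ on $F$, and every $e\in F$ with $M_s\models\mathit{pre}(e)$.

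Frames play the role of the action signatures of [3]. The one-event frame gives APAL, and the class $\mathit{All}$ of all frames gives the quantifier of AAML.

We use the standard reduction [3, 17]: for a fixed action and an epistemic $\varphi$, the statement that $\varphi$ holds after the action is expressed by an epistemic formula. In particular, we treat $[\psi]\varphi$ as epistemic when $\psi$ and $\varphi$ are.

**Definition 2.3.** The one-event frame is a *tree*. Adding a new event to one cell of a tree, and leaving it alone in its cells for all other agents, gives a tree. An *embedding* is an injection that preserves and reflects every $\sim_c$. A class is *universal* if every tree embeds in one of its frames.

## 3 Every Class is Universal or Has a Bottleneck

### 3.1 Universal Classes

We rely on the following known result. Over $S5$ models, for each epistemic $\varphi$ one can compute an epistemic formula equivalent to $[\mathit{All}]\varphi$, and the resulting logic has a finitary axiomatisation by reduction axioms. This is proved for the refinement quantifier in [12]. That quantifier coincides with $[\mathit{All}]$ by action model synthesis ([11]; see [8] for $S5$).

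**Lemma 1.** *If $\mathcal F$ is universal, then replacing $[\mathcal F]$ by $[\mathit{All}]$ in a formula of $\mathsf{AAL}(\mathcal F)$ gives an equivalent formula.*

*Proof.* Working from the innermost quantifier outwards, it suffices to compare $[\mathcal F]\varphi$ and $[\mathit{All}]\varphi$ for epistemic $\varphi$. The second implies the first.

Conversely, let $\varphi$ have modal depth $d$ and be false at $(s,e_0)$ in $M\otimes\mathit{pre}$, where $\mathit{pre}$ is defined on any frame. We unravel this frame. Take all sequences $e_0c_1e_1\dots c_ke_k$ with $k\le d$, $e_{i-1}\sim_{c_i}e_i$ and $c_i\neq c_{i+1}$, and put each sequence $\sigma ce$ in the $c$-cell of $\sigma$. This is a tree. Give each sequence the precondition of its last event.

For a sequence with $k<d$, taking last events maps each of its cells onto the corresponding cell of $e_k$. By induction, $(t,e_0c_1\dots e_k)$ and $(t,e_k)$ therefore agree on formulas of depth at most $d-k$. So $\varphi$ is still false after the unravelled action. Embed the tree in a frame of $\mathcal F$, and give the events outside the image the precondition $\bot$. This action refutes $[\mathcal F]\varphi$. ∎

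### 3.2 Bottlenecks

We describe an event by the distinguishable events that surround it.

**Definition 3.1.** Every event satisfies the *condition* $\top$. Let $R$ be a condition, $c\in A$, $n\ge0$ and $N\subseteq\{0,\dots,n\}^2\times A$. An event $e$ satisfies the condition $\langle c,n,N\rangle R$ if its $c$-cell contains events $e_0=e,e_1,\dots,e_n$, all satisfying $R$, with
$$e_i\not\sim_d e_j\quad\text{whenever }(i,j,d)\in N .$$
We call $\langle c,n,N\rangle$ a *layer for $c$*. It is *anchored* if the index $0$ occurs in $N$. The *depth* of a condition is its number of layers. A condition is *realised* if some event of some frame in $\mathcal F$ satisfies it.

**Definition 3.2.** A pair $(a,b)$ of distinct agents is a *bottleneck* of $\mathcal F$ if there are a number $m$ and a realised condition $Q$, with no anchored layer for $a$, such that in every frame of $\mathcal F$ the $Q$-events of any one $b$-cell lie in at most $m$ different $a$-cells.

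For example, if $\sim_b\,\subseteq\,\sim_a$ in all frames, then $(a,b)$ is a bottleneck with $Q=\top$ and $m=1$. The argument for the next claim is in the spirit of Neumann's covering lemma [16].

**Lemma 2.** *A class without a bottleneck is universal.*

*Proof.* Call a condition *loose* if it has no anchored layer.

**Claim.** Let $R$ be loose and realised, $b\in A$ and $k\in\mathbb N$. There is a loose realised $R'$, implying $R$, with the following property. Given an $R'$-event $e$ and at most $k$ cells of agents other than $b$, the $b$-cell of $e$ contains an $R$-event outside all these cells.

**Proof of the Claim.** A *configuration* is a pair $W=(n,N)$ with $n\geq1$ and $N\subseteq\{1,\dots,n\}^2\times(A\setminus\{b\})$. A *copy* of $W$ is a tuple $e_1,\dots,e_n$ of $R$-events in one $b$-cell with $e_i\not\sim_de_j$ for all $(i,j,d)\in N$. We say that $W$ is realised if it has a copy in a frame of $\mathcal F$.

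Given a realised $W=(n,N)$, we construct a realised $W^+$ such that:

> (∗) for every copy of $W^+$ and every cell $x$ of an agent other than $b$, the copy contains a copy of $W$ disjoint from $x$.

Start with $V=W$ and call its $n$ indices the *core*. Treat the pairs $(i,a)$ with $i\le n$ and $a\ne b$ in turn. Being the $i$-th entry of some copy of the current $V$ is a realised condition $Q$, obtained by putting one layer for $b$ in front of $R$. It has no anchored layer for $a$. Since $(a,b)$ is not a bottleneck, some $b$-cell contains $Q$-events from more than $n$ different $a$-cells.

This $b$-cell contains a copy of $W$, which meets at most $n$ of those $a$-cells. It therefore also contains a copy of $V$ whose $i$-th entry is $a$-related to no entry of that copy of $W$. So $V$ remains realised if we add a block of $n$ new indices, constrained as in $W$, together with the constraints $(i,j,a)$ for every new index $j$.

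Let $W^+$ be the result after all pairs have been treated. Consider a copy of $W^+$ and an $a$-cell $x$. Either the core avoids $x$, or its $i$-th entry lies in $x$ for some $i$, and then the block added for $(i,a)$ avoids $x$. This proves (∗).

Now put $W_0=(1,\varnothing)$ and $W_{j+1}=W_j^+$. By $k$ applications of (∗), every copy of $W_k=(n_k,N_k)$ has an entry outside any $k$ given cells of agents other than $b$. So $R'=\langle b,n_k,N_k\rangle R$ is as required, which proves the Claim.

Take a tree with events $t_1,\dots,t_n$, listed in the order in which they were added, and let $k=n|A|$. Put $R_0=\top$, and obtain $R_{j+1}$ from $R_j$ by applying the Claim once for each agent. Then $R_{j+1}$ implies $R_j$. Moreover, for every $b$, the $b$-cell of an $R_{j+1}$-event contains an $R_j$-event outside any $k$ cells of the other agents.

Map $t_1$ to an $R_{n-1}$-event in a frame of $\mathcal F$. If $t_i$ was added to the $b$-cell of $t_j$, where $j<i$, map it to an $R_{n-i}$-event in the $b$-cell of the image of $t_j$. Choose this event outside the cells, for agents other than $b$, of all earlier images. As $|A|\ge2$, the resulting map is injective, and it is an embedding. ∎

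## 4 A Bottleneck Makes the Logic Undecidable

Throughout this section $(a,b)$ is a bottleneck of $\mathcal F$, and $C$ is the set of all agents $c$ such that $(a,c)$ is a bottleneck.

For each $c\in C$, fix a condition $Q_c$ as in Definition 3.2, and let $m_c$ be the least bound for it. Fix a frame $F_c\in\mathcal F$ attaining this bound. So $F_c$ contains a set $B_c$ of $m_c$ events that satisfy $Q_c$, lie in one $c$-cell, and lie in distinct $a$-cells. Let $\delta$ bound the depths of the $Q_c$. Our reductions depend on $\mathcal F$ only through these finite data, so they are computable even if $\mathcal F$ is not.

### 4.1 Encoding an Equality Test

We use a finite set of variables called *places*, one of which is $\mathsf{self}$, and a variable $\mathsf{even}$. We also use a finite set $\Lambda$ of variables called *labels*, with $|\Lambda|\ge10(|F_c|+1)$ for all $c\in C$. The intended models represent graphs, with $a$-cells as nodes and $b$-cells as edges.

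**Definition 4.1.** Take a set of *ports*, each assigned a *node*, an *edge* and a place. Suppose that distinct ports of one edge have distinct places, and that each node has exactly one port with place $\mathsf{self}$.

The associated *graph model* has a state $(x,\lambda)$ for every port $x$ and label $\lambda$. Two states are $a$-related if their ports have the same node, and $b$-related if their ports have the same edge. For any other agent they are related if they have the same port. The state $(x,\lambda)$ satisfies $\lambda$ and the place of $x$. The truth of $\mathsf{even}$ depends only on the node, and all other variables are false.

Two states are *twins* if a valuation-preserving automorphism maps the node of one to the node of the other. In particular, states at the same node are twins.

The following notions apply to arbitrary models. For places $p,q$ and $c\in C$, the *step* $(p,c,q)$ leads from $s$ to $t$ if $s\sim_a s'\sim_c t$ for some $s'$, with $p$ true at $s'$ and $q$ true at $t$. A *$c$-word* $w$ is a sequence of steps for the agent $c$, and a *$w$-path* follows these steps in order. Put
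$$\langle\varepsilon\rangle\varphi:=\varphi,\qquad\langle(p,c,q)w\rangle\varphi:=\Diamond_a(p\wedge\Diamond_c(q\wedge\langle w\rangle\varphi)),\qquad[w]\varphi:=\neg\langle w\rangle\neg\varphi .$$
A *node formula* is a Boolean combination of epistemic formulas of the form $\square_a\varphi$. Its truth value is constant on each $a$-cell.

We start with a formula saying that all labels are available in every cell. Let
$$\mathit{near}_a(\lambda):=\Diamond_a(\mathsf{self}\wedge\lambda),\qquad \mathit{near}_d(\lambda):=\bigwedge_{p}\big(p\to\Diamond_d(p\wedge\lambda)\big)\quad(d\ne a),$$
where $p$ ranges over places. The formula $\mathit{base}$ says that exactly one place and exactly one label are true, and that $\mathit{near}_d(\lambda)$ holds for all $d\in A$ and $\lambda\in\Lambda$. It holds everywhere in a graph model.

Now fix $c\in C$ and omit it from $Q_c,m_c,F_c,B_c$. Choose ten disjoint *palettes* in $\Lambda$. Each consists of a label $\mathsf{mark}$ and one label $\ell_f$ for every $f\in F$. The next formulas depend on a palette. They say that the labels remaining after an action display the frame $F$, with the current state in the role of $f$:
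$$\begin{aligned}
\mathit{name}_f&:=\bigwedge_{d\in A}\Big(\bigwedge_{g\sim_df}\mathit{near}_d(\ell_g)\wedge\bigwedge_{g\not\sim_df}\square_d\neg\ell_g\Big),\\
\mathit{cert}_f&:=\mathit{name}_f\wedge\square^{\delta}\bigwedge_{g\in F}(\ell_g\to\mathit{name}_g).
\end{aligned}$$
The formula $\mathit{go}$ follows a word and fills the bottleneck at every step:
$$\begin{aligned}
\mathit{go}(\varepsilon,\varphi)&:=\varphi,\\
\mathit{go}((p,c,q)w,\varphi)&:=\Diamond_a\Big(p\wedge\bigvee_{f\in B}\mathit{cert}_f\wedge\bigwedge_{f\in B}\Diamond_c\big(q\wedge\mathit{cert}_f\wedge\mathit{go}(w,\varphi)\big)\Big).
\end{aligned}$$
Finally, put $\mathit{marked}:=\Diamond_a(\mathsf{self}\wedge\mathsf{mark})$. For $c$-words $w,w'$ of total length between one and four, define
$$\mathit{Eq}(w,w'):=\square^{\delta+9}\mathit{base}\;\wedge\;[\mathcal F]\bigwedge_{\text{palettes}}\neg\big(\mathit{go}(w,\mathit{marked})\wedge\mathit{go}(w',\neg\mathit{marked})\big).$$

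**Lemma 3.** *In any model, if $M_s\models\mathit{Eq}(w,w')$, then $M_s\models\langle w\rangle\chi\to[w']\chi$ for every node formula $\chi$.*

*Proof.* Suppose that a $w$-path from $s$ ends in a $\chi$-state and a $w'$-path ends in a $\neg\chi$-state. Counting $s$ and the intermediate states, these paths contain at most nine states, each with one label. Choose a palette containing none of these labels, and define on $F$
$$\mathit{pre}(f):=(\mathsf{mark}\to\chi)\wedge\bigwedge_{g\ne f}\neg\ell_g .$$
Every state of the two paths survives with every event. A state whose only label is $\ell_g$ survives with $g$, and no state satisfying $\ell_g$ survives with another event.

Since $\mathit{base}$ holds up to distance $\delta+9$ from $s$, every surviving $(t,f)$ with $t$ at distance at most $\delta+8$ satisfies $\mathit{name}_f$. If it also satisfies $\ell_g$, then $g=f$. Hence $(t,f)$ satisfies $\mathit{cert}_f$ for every $t$ on the paths and every $f$.

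The $a$-cell at the end of the $w$-path contains a state with $\mathsf{self}\wedge\mathsf{mark}$. This state satisfies $\chi$, so it survives with every event. In the $a$-cell at the end of the $w'$-path, no $\mathsf{mark}$-state survives. Induction backwards along the two paths now shows that $(s,f)$ satisfies $\mathit{go}(w,\mathit{marked})\wedge\mathit{go}(w',\neg\mathit{marked})$ for each $f\in B$. This contradicts $\mathit{Eq}(w,w')$. ∎

**Lemma 4.** *Let $M$ be a graph model. If the end of every $w$-path from $s$ is a twin of the end of every $w'$-path from $s$, then $M_s\models\mathit{Eq}(w,w')$.*

*Proof.* Fix a palette and a precondition function $\mathit{pre}$ on some $E\in\mathcal F$. All formulas are evaluated in $M\otimes\mathit{pre}$.

**Claim 1.** Let $t,t'$ have the same port, and let $(t,e)\models\mathit{name}_f$ and $(t',e')\models\mathit{name}_{f'}$. If $e\sim_de'$, then $f\sim_df'$.

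Indeed, $t$ and $t'$ are related for all agents, so $(t,e)$ and $(t',e')$ lie in one $d$-cell. By $\mathit{name}_{f'}$ this cell contains an $\ell_{f'}$-state, which $\mathit{name}_f$ permits only if $f\sim_df'$.

**Claim 2.** Let $R$ be a condition of depth $k$ with no anchored layer for $a$, and let $f$ satisfy $R$ in $F$. If $(t,e)\models\mathit{name}_f\wedge\square^k\bigwedge_g(\ell_g\to\mathit{name}_g)$, then $e$ satisfies $R$ in $E$.

We use induction on $k$, the case $k=0$ being trivial. Let $R=\langle d,n,N\rangle R'$, with witnesses $f_0=f,f_1,\dots,f_n$. Put $(t_0,e_0)=(t,e)$. For $i\ge1$, let $(t_i,e_i)$ be the $d$-neighbour provided by $\mathit{near}_d(\ell_{f_i})$. It satisfies $\mathit{name}_{f_i}$. By the induction hypothesis, all of $e_0,\dots,e_n$ satisfy $R'$.

If $d\ne a$, then $t_0,\dots,t_n$ have the same place and lie in one $d$-cell, so they have the same port. If $d=a$, then $t_1,\dots,t_n$ all belong to the $\mathsf{self}$-port of one node, and $0$ does not occur in $N$. In both cases Claim 1 gives the constraints in $N$.

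**Claim 3.** If $(t,e)\models\mathit{go}(v,\varphi)$, then there are a $v$-path from $t$ to some $t'$ and an event $e'\sim_ae$ with $(t',e')\models\varphi$.

We use induction on $v$, the empty word being trivial. Let $v=(p,c,q)v'$. The formula provides a state $(t_0,e_0)\sim_a(t,e)$ and states $(t_f,e_f)\sim_c(t_0,e_0)$ for $f\in B$. By Claim 2, the event $e_0$ and all the $e_f$ satisfy $Q$, and they lie in one $c$-cell of $E$.

The states $t_f$ have place $q$ and lie in one $c$-cell, so they have the same port. By Claim 1, the $m$ events $e_f$ lie in distinct $a$-cells. The bottleneck allows no further $a$-cell, so $e_0\sim_ae_f$ for some $f\in B$. Apply the induction hypothesis to $(t_f,e_f)$.

To finish, suppose that $(s,e)$ satisfies both $\mathit{go}(w,\mathit{marked})$ and $\mathit{go}(w',\neg\mathit{marked})$. Claim 3 gives twins $t_1,t_2$ and events $e_1\sim_ae\sim_ae_2$ such that $(t_1,e_1)$ is marked and $(t_2,e_2)$ is not. Let $x_1,x_2$ be the $\mathsf{self}$-ports of the two nodes. Then $(x_1,\mathsf{mark})$ satisfies $\mathit{pre}(g)$ for some $g\sim_ae_1$. By the automorphism, so does $(x_2,\mathsf{mark})$. Hence $(t_2,e_2)$ is marked, a contradiction. ∎

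### 4.2 Encoding a Tiling

A *tile* has a colour on each of its four sides. A *tiling* by a finite set $\mathrm T$ of tiles assigns a tile to each point of $\mathbb N\times\mathbb N$ so that adjacent sides match. We use three known facts.

- It is undecidable whether $\mathrm T$ has a tiling [5].
- The existence of a tiling that is periodic in both directions is recursively enumerable but undecidable [10].
- Given $\tau^*\in\mathrm T$, the existence of a *recurring* tiling, with $\tau^*$ infinitely often in the first column, is $\Sigma^1_1$-complete [13].

Besides $\mathsf{self}$, our places are $h^0,h^1,r^0,r^1,u^0,u^1$ and the *tags*. The first six are the tails and heads of *hub*, *right* and *up* edges. The tags are the tiles of $\mathrm T$ together with $\mathsf{origin}$, $\mathsf{first}$, $\mathsf{low}$ and $\mathsf{flag}$.

For $k\in\{h,r,u\}$ we write $k$ for the step $(k^0,b,k^1)$ and $k^-$ for $(k^1,b,k^0)$. For a tag $q$, let $\widehat q:=\Diamond_aq$. We also abbreviate
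$$\mathit{grid}:=\langle u\rangle\top,\qquad\mathit{tiled}:=\bigvee_{\tau\in\mathrm T}\widehat\tau,\qquad\mathsf U\varphi:=[h^-]\square_a\varphi .$$

The modality $\mathsf U$ inspects the nodes that point to the current node by a hub edge. The first constraint makes it a substitute for common knowledge:
$$\mathit{hub}:=\square_b\langle h\rangle\top\wedge\bigwedge_{p,q}\mathit{Eq}(h,(p,b,q)h)\wedge\bigwedge_{c\in C}\bigwedge_p\mathit{Eq}(\varepsilon,(p,c,p))\wedge\bigwedge_{c\in C\setminus\{b\}}\bigwedge_p(p\to\square_cp).$$
The second describes a grid whose columns extend in both directions:
$$\begin{aligned}\mathit{square}:={}&\big(\mathit{grid}\to\langle r\rangle\mathit{grid}\wedge\langle u\rangle\mathit{grid}\wedge\langle u^-\rangle\top\big)\\&\wedge\mathit{Eq}(r,r)\wedge\mathit{Eq}(u,u)\wedge\mathit{Eq}(u^-,u^-)\wedge\mathit{Eq}(ru,ur).\end{aligned}$$
For the third, let $\mathrm{right}(\tau)$ and $\mathrm{up}(\tau)$ be the sets of tiles that fit to the right of $\tau$ and above it:
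$$\mathit{match}:=\bigwedge_{\tau\ne\tau'}\neg(\widehat\tau\wedge\widehat{\tau'})\wedge\bigwedge_\tau\Big(\widehat\tau\to\mathit{grid}\wedge[r]\bigvee_{\tau'\in\mathrm{right}(\tau)}\widehat{\tau'}\wedge[u]\bigvee_{\tau'\in\mathrm{up}(\tau)}\widehat{\tau'}\Big).$$
Together they give
$$\Psi_{\mathrm T}:=\mathsf U(\mathit{hub}\wedge\mathit{square}\wedge\mathit{match})\wedge\neg\mathsf U\neg(\widehat{\mathsf{origin}}\wedge\mathit{tiled}).$$

Given $M_o\models\Psi_{\mathrm T}$, let $Z$ be the set of states inspected by $\mathsf U$ from $o$. Let $K$ be the closure of $Z$ under the relations of the agents in $\{a\}\cup C$.

**Lemma 5.** *An epistemic formula that holds throughout $Z$ holds throughout $K$.*

*Proof.* Let $\varphi$ hold throughout $Z$. It suffices to show that $\square_d\varphi$ does too, for each $d\in\{a\}\cup C$. This is clear for $d=a$. Otherwise take $z\in Z$ and $y\sim_dz$. By $\mathit{base}$, they have places $p$ and $q$ respectively.

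Let $d=b$. The node formula $\mathsf U\varphi$ holds at $o$, so $z$ satisfies $\langle h\rangle\mathsf U\varphi$. By $\mathit{Eq}(h,(p,b,q)h)$ and Lemma 3, every $h$-successor of $y$ satisfies $\mathsf U\varphi$. Such a successor exists by $\mathit{hub}$. Following the hub edge backwards shows that $y$ satisfies $\varphi$.

If $d\ne b$, then $p=q$ by $\mathit{hub}$. So $\mathit{Eq}(\varepsilon,(p,d,p))$ transfers the node formula $\square_a\varphi$ from $z$ to $y$. ∎

In particular, $\mathit{base}$ holds throughout $K$. So do all the implications that Lemma 3 derives from tests holding throughout $Z$.

**Lemma 6.** *The formula $\Psi_{\mathrm T}$ is satisfiable iff $\mathrm T$ has a tiling. It has a finite model iff $\mathrm T$ has a periodic tiling.*

*Proof.* Given a tiling, take the nodes $\mathbb N\times\mathbb Z$, with the evident right and up edges. Tag each $(i,j)$ with $j\ge0$ by its tile, and tag $(0,0)$ by $\mathsf{origin}$. Each tag, and each $\mathsf{self}$-port, is a port that is alone on its edge. Add a hub node, and a hub edge to it from every node, itself included.

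In every test of $\Psi_{\mathrm T}$, all the paths concerned end at the same node. By Lemma 4, $\Psi_{\mathrm T}$ holds at the hub of this graph model. For a periodic tiling, use a finite torus in place of $\mathbb N\times\mathbb Z$.

Conversely, let $M_o\models\Psi_{\mathrm T}$. The *type* $\mathrm{tp}(s)$ of a state is the set of node formulas true there. Let $G$ be the set of types of the states in $K$ that satisfy $\mathit{grid}$. For such a state $s$ and $k\in\{r,u,u^-\}$, the formula $\mathit{square}$ ensures that $k$-successors exist, satisfy $\mathit{grid}$, and all have the type $\{\chi\mid\langle k\rangle\chi\in\mathrm{tp}(s)\}$.

So $r$ and $u$ induce functions $\rho,\nu:G\to G$. The function induced by $u^-$ is inverse to $\nu$, because steps can be reversed. By $\mathit{Eq}(ru,ur)$, the functions $\rho$ and $\nu$ commute. Let $x_0$ be the type of a state in $Z$ satisfying $\widehat{\mathsf{origin}}\wedge\mathit{tiled}$, and put
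$$x(i,j):=\nu^j\rho^ix_0\qquad(i\in\mathbb N,\ j\in\mathbb Z).$$
By $\mathit{match}$, each $x(i,j)$ with $j\ge0$ contains $\widehat\tau$ for exactly one tile $\tau$, and these tiles form a tiling.

If $M$ is finite, so is $G$. Then $\nu$ has finite order and the sequence $\rho^ix_0$ is eventually periodic. Discarding finitely many columns gives a periodic tiling. ∎

### 4.3 Encoding the Recurring Tile

We first turn recurrence into the statement that *every column contains a flag*. Flags are propagated to the left, and may occur only above the diagonal:
$$\begin{aligned}\mathit{signal}:={}&(\widehat{\mathsf{origin}}\to\widehat{\mathsf{first}}\wedge\widehat{\mathsf{low}})\wedge(\widehat{\mathsf{first}}\to[u]\widehat{\mathsf{first}})\wedge(\widehat{\mathsf{low}}\to[u^-]\widehat{\mathsf{low}}\wedge[ru]\widehat{\mathsf{low}})\\&\wedge(\langle r\rangle\widehat{\mathsf{flag}}\to\widehat{\mathsf{flag}})\wedge\big(\widehat{\mathsf{flag}}\to\neg\widehat{\mathsf{low}}\wedge(\widehat{\mathsf{first}}\to\widehat{\tau^*})\big).\end{aligned}$$
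Next we divide the up edges into two alternating classes:
$$\sigma_0:=(u^0\wedge\mathsf{even})\vee(u^1\wedge\neg\mathsf{even}),\qquad\sigma_1:=(u^0\wedge\neg\mathsf{even})\vee(u^1\wedge\mathsf{even}),$$
$$\mathit{parity}:=(\mathsf{even}\to\square_a\mathsf{even})\wedge\bigwedge_{\sigma\in\{\mathsf{self},\sigma_0,\sigma_1\}}\ \bigwedge_{d\ne a}(\sigma\to\square_d\sigma).$$
We use three announcements. The first keeps the columns and their flags. The other two keep the hub edges and cut the columns into single edges:
$$\mathit{col}:=\mathsf{self}\vee\sigma_0\vee\sigma_1\vee\mathsf{flag},\qquad\mathit{cut}_i:=\mathsf{self}\vee h^0\vee h^1\vee\sigma_i\quad(i=0,1).$$
Each of them turns a graph model into a graph model. Finally, let
$$\mathit{uniq}(p):=\mathit{Eq}\big(h^-(p,b,p),\,h^-(p,b,p)\big),$$
$$\Phi:=\Psi_{\mathrm T}\wedge\mathsf{self}\wedge\mathsf U(\mathit{signal}\wedge\mathit{parity})\wedge\mathit{uniq}(\mathsf{origin}).$$

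In a model of $\Phi$, call a state $s\in K$ *flag-free* if it satisfies $\mathit{grid}$ and no type $\nu^j\mathrm{tp}(s)$ with $j\in\mathbb Z$ contains $\widehat{\mathsf{flag}}$. Let $X$ be the set of flag-free states that satisfy $\mathit{col}$.

**Lemma 7.** *Let $M_o\models\Phi$.*

1. *Let $\psi$ be $\top$, $\mathit{cut}_0$ or $\mathit{cut}_1$. If $M_o\models[\psi]\mathit{uniq}(p)$, then all states of $K$ satisfying $\psi\wedge p$ agree on node formulas in $M^\psi$.*
2. *If there is no recurring tiling, then some state of $Z\cap X$ satisfies $\mathsf{self}\wedge\mathit{tiled}$.*
3. *No state of $X$ satisfies $\mathsf{flag}$, and in $M^{\mathit{col}}$ the set $X$ is closed under the relations of all agents in $\{a\}\cup C$.*

*Proof.* (1) The state $o$ and the hub edges survive $\psi$. So in $M^\psi$, every state of $Z$ satisfying $\psi\wedge p$ is the end of an $h^-(p,b,p)$-path from $o$. Let $\chi$ be a node formula. By Lemma 3, one of $p\to[\psi]\chi$ and $p\to[\psi]\neg\chi$ holds throughout $Z$. By Lemma 5, it holds throughout $K$.

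(2) Use the types $x(i,j)$ from the proof of Lemma 6. By $\mathit{signal}$, the type $x(i,j)$ contains $\widehat{\mathsf{low}}$ whenever $j\le i$. So if it contains $\widehat{\mathsf{flag}}$, then $j>i$. In that case $x(0,j)$ contains $\widehat{\mathsf{flag}}$ and $\widehat{\mathsf{first}}$, and hence $\widehat{\tau^*}$. As the tiling is not recurring, some column $i$ has no flag.

The formula $\mathit{tiled}\wedge\langle(r^-)^i\rangle\widehat{\mathsf{origin}}$ holds somewhere in $K$. By Lemma 5 it holds at some $z\in Z$. By (1), all states of $K$ satisfying $\widehat{\mathsf{origin}}$ have type $x_0$, so $z$ has type $x(i,0)$. A $\mathsf{self}$-state in the $a$-cell of $z$ is as required.

(3) The first statement is immediate, and $\sim_a$ preserves types. Let $s\in X$ and $s\sim_dt$ with $d\in C$. The state $s$ satisfies one of $\mathsf{self},\sigma_0,\sigma_1$, and by $\mathit{parity}$ the state $t$ satisfies the same one. If $s$ and $t$ have the same place $p$, then they have the same type, by $\mathit{Eq}(\varepsilon,(p,d,p))$. Otherwise $d=b$ and their places are $u^0$ and $u^1$, so $\mathrm{tp}(t)=\nu^{\pm1}\mathrm{tp}(s)$. In both cases $t\in X$. ∎

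For a recurring tiling we use the following graph model $M^*$. Start with the $\mathbb N\times\mathbb Z$ model of Lemma 6, and:

- tag the first column by $\mathsf{first}$, and tag $(i,j)$ by $\mathsf{low}$ if $j\le i$;
- tag $(i,j)$ by $\mathsf{flag}$ if $j>i$ and $\tau^*$ lies at $(0,j)$;
- add two untagged nodes $y_0,y_1$, each with an up edge to the other, a right edge to itself, and a hub edge;
- make $\mathsf{even}$ true exactly at $y_0$ and at the nodes $(i,j)$ with $j$ even.

By Lemma 4, $\Phi$ holds at a $\mathsf{self}$-state $o$ of the hub. Each column of $\mathbb N\times\mathbb Z$ has a flag, and has a lowest one.

With common knowledge, we can now simply demand that a flag be reachable.

**Lemma 8.** *A recurring tiling exists iff $\Phi\wedge\mathsf U\big(\mathsf{self}\wedge\mathit{tiled}\to[\mathit{col}]\blacklozenge_{\{a,b\}}\mathsf{flag}\big)$ is satisfiable.*

*Proof.* If a recurring tiling exists, the formula holds in $M^*_o$. If none exists, the second conjunct fails in every model of $\Phi$, by Lemma 7(2) and (3). ∎

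Without common knowledge we detect flags indirectly. We force all flag-free columns to look like the cycle $y_0,y_1$ once $\mathit{col}$ has been announced. We then demand that tiled columns do *not* look like that cycle. Let
$$\begin{aligned}
\mathit{cyc}&:=[\mathit{col}]\square_a\mathit{Eq}(\varepsilon,uu),\\
\mathit{ref}&:=\mathsf{self}\wedge\mathit{grid}\wedge\neg\widehat{\mathsf{flag}}\wedge[u]\neg\widehat{\mathsf{flag}}\wedge\mathit{Eq}(\varepsilon,uu)\wedge\mathit{cyc},\\
\mathit{uniform}&:=\bigwedge_{i\in\{0,1\}}[\mathit{cut}_i]\big(\mathit{uniq}(u^0)\wedge\mathit{uniq}(u^1)\big),\\
\Phi^*&:=\Phi\wedge\mathit{uniform}\wedge\neg\mathsf U\neg(\mathit{ref}\wedge\mathsf{even})\wedge\neg\mathsf U\neg(\mathit{ref}\wedge\neg\mathsf{even})\wedge\mathsf U(\mathsf{self}\wedge\mathit{tiled}\to\neg\mathit{cyc}).
\end{aligned}$$

**Lemma 9.** *Suppose that $C=A\setminus\{a\}$. A recurring tiling exists iff $\Phi^*$ is satisfiable.*

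*Proof.* Given a recurring tiling, we check $\Phi^*$ in $M^*_o$. After $\mathit{cut}_i$, the nodes other than the hub form isomorphic pairs, each joined by one up edge and attached to the hub. Any permutation of these pairs is an automorphism, so $\mathit{uniform}$ holds by Lemma 4. By the same lemma, the $\mathsf{self}$-states of $y_0$ and $y_1$ satisfy $\mathit{ref}$.

Now take a node $(i,j)$, and let $k$ be the lowest flagged row in its column. Some node formula, using only up edges and flags, says that there is a flag at vertical displacement $k-j-2$. After $\mathit{col}$, it is true at $(i,j+2)$ and false at $(i,j)$. By Lemma 3, $\mathit{cyc}$ fails at $(i,j)$.

Conversely, suppose that $M_o\models\Phi^*$ and that there is no recurring tiling. Put $N=M^{\mathit{col}}$. Since $C=A\setminus\{a\}$, the set $K$ is closed under all relations of $M$, and by Lemma 7(3) the set $X$ is closed under all relations of $N$. Call an epistemic formula *$a$-free* if it does not contain $\square_a$.

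**Claim.** If $\chi$ is $a$-free, then any two states of $X$ that agree on $\mathsf{even}$ agree on $\Diamond_a\chi$ in $N$.

**Proof of the Claim.** Let $\sigma\in\{\mathsf{self},\sigma_0,\sigma_1\}$. By $\mathit{parity}$, evaluating $\chi$ at a $\sigma$-state of $K$ involves only $\sigma$-states. So $\Diamond_a(\sigma\wedge\chi)$ has the same truth value on an $a$-cell in $N$ as in any $M^{\mathit{cut}_i}$ that retains the $\sigma$-states.

Suppose that both states satisfy $\mathsf{even}$. By $\mathit{square}$, each of their $a$-cells contains a state with $u^0\wedge\sigma_0$ and a state with $u^1\wedge\sigma_1$. Lemma 7(1), for $\mathit{cut}_0$ and $u^0$, shows that the two cells agree on $\Diamond_a(\mathsf{self}\wedge\chi)$ and on $\Diamond_a(\sigma_0\wedge\chi)$. For $\mathit{cut}_1$ and $u^1$, it shows that they agree on $\Diamond_a(\sigma_1\wedge\chi)$. Neither cell contains a $\mathsf{flag}$-state, so they agree on $\Diamond_a\chi$ in $N$. If both states falsify $\mathsf{even}$, interchange $u^0$ and $u^1$. This proves the Claim.

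Thus, on $X$ in $N$, each such $\Diamond_a\chi$ is equivalent to one of $\top,\bot,\mathsf{even},\neg\mathsf{even}$. Since $X$ is closed, induction shows that *every* epistemic formula is equivalent there to an $a$-free one. Applying the Claim once more, states of $X$ that agree on $\mathsf{even}$ agree in $N$ on all node formulas.

The formula $\square_a\mathit{Eq}(\varepsilon,uu)$ is equivalent to an infinite conjunction of node formulas, namely $\square_a\square^{\delta+9}\mathit{base}$ and one formula for each action. Hence states of $X$ that agree on $\mathsf{even}$ also agree on $\mathit{cyc}$.

A state of $Z$ satisfying $\mathit{ref}$ lies in $X$. Indeed, its type is fixed by $\nu^2$, and neither this type nor its image under $\nu$ contains $\widehat{\mathsf{flag}}$. There are such states of both parities, so $\mathit{cyc}$ holds throughout $X$. By Lemma 7(2), this contradicts the last conjunct of $\Phi^*$. ∎

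We can now state the main result.

**Theorem 1.** *Let there be finitely many agents, at least two, and let $\mathcal F$ be a non-empty class of frames.*

1. *If $\mathcal F$ is universal, then $\mathsf{AAL}(\mathcal F)$ coincides with $\mathsf{AAL}(\mathit{All})$. It is decidable, has the finite model property, and has a finitary axiomatisation.*
2. *If $\mathcal F$ is not universal, then $\mathsf{AAL}(\mathcal F)$ is undecidable, and its validities over finite models are not recursively enumerable. Moreover, satisfiability of $\mathsf{AALC}(\mathcal F)$ is $\Sigma^1_1$-hard.*
3. *If there is an agent $a$ such that $(a,c)$ is a bottleneck for every $c\ne a$, then satisfiability of $\mathsf{AAL}(\mathcal F)$ is $\Sigma^1_1$-hard.*

*Proof.* Item 1 follows from Lemma 1, the results quoted before it, and the finite model property of epistemic logic.

For item 2, Lemma 2 provides a bottleneck. Lemma 6 then gives undecidability. If the validities over finite models were recursively enumerable, then by Lemma 6 so would be the tile sets without a periodic tiling, and the periodic tiling problem would be decidable. The statement about $\mathsf{AALC}(\mathcal F)$ is Lemma 8.

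Item 3 is Lemma 9. ∎

A finitary axiomatisation makes the validities recursively enumerable, so it is ruled out by $\Sigma^1_1$-hardness of satisfiability. With two agents, any bottleneck meets the hypothesis of item 3. This gives a complete dichotomy.

**Corollary 1.** *For two agents, either $\mathcal F$ is universal and $\mathsf{AAL}(\mathcal F)$ is decidable, or satisfiability is $\Sigma^1_1$-hard. So AAML is the only logic $\mathsf{AAL}(\mathcal F)$ with a finitary axiomatisation.*

If the frames have bounded size, then every pair of distinct agents is a bottleneck, with $Q=\top$.

**Corollary 2.** *For two or more agents, quantification over a single frame, or over any class of frames of bounded size, has a $\Sigma^1_1$-hard satisfiability problem and no finitary axiomatisation. In particular, this holds for APAL.*

If means of communication can be used side by side, the class is closed under direct products of frames. The criterion then becomes simple. Say that $a$ *overhears* $b$ if $\sim_a\,\subseteq\,\sim_b$ in every frame of $\mathcal F$.

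**Corollary 3.** *If $\mathcal F$ is closed under direct products, then $\mathsf{AAL}(\mathcal F)$ is decidable iff no agent overhears another.*

*Proof.* If $a$ overhears $b\neq a$, then $(b,a)$ is a bottleneck, and Lemma 6 applies.

Suppose that nobody overhears another agent. For each $b$ and each $a\ne b$, some frame has two events that are $b$-related but not $a$-related. The product of these frames over all $a\neq b$ is a frame $E\in\mathcal F$ with events $g,g'$ related by $b$ alone.

Let $\iota$ embed a tree in $F\in\mathcal F$, and add a new event to the $b$-cell of $t$. Send each old event $t'$ to $(\iota(t'),g)$, and the new event to $(\iota(t),g')$. This embeds the larger tree in $F\times E$. By induction, $\mathcal F$ is universal. ∎

**Remark 1.** Lemma 3 constructs only epistemic preconditions, and Lemma 4 uses only that preconditions are invariant under automorphisms. Lemma 8 therefore remains true if preconditions may contain common knowledge and announcements. This includes the hardness result of [9] for APAL with common knowledge, now with two agents.

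## 5 Discussion

The undecidability of APAL is not a special feature of public communication. It appears as soon as a single tree of events is unavailable. Table 1 summarises the results for $\mathsf{AAL}(\mathcal F)$.

| Class of frames | Satisfiability | Finitary axiomatisation | Finitary axiomatisation over finite models |
|---|---|---|---|
| Universal | decidable | yes | yes |
| Not universal, two agents | $\Sigma^1_1$-hard | no | no |
| Bounded size, two or more agents | $\Sigma^1_1$-hard | no | no |
| Any non-universal class | undecidable | no under Theorem 1(3), otherwise open | no |

*Table 1: Results and the remaining open case.*

The open case concerns three or more agents, when no single agent forms a bottleneck with all the others. Lemma 9 needs to control everything that could distinguish two nodes. An agent for whom we have no equality test may lead to states that the formula cannot inspect. We do not know whether some such logic has recursively enumerable validities.

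Our classification also assumes that the preconditions on a frame can be chosen independently, and that any event can be the actual one. It does not cover quantifiers that constrain the messages, such as those of group and coalition announcement logic. Finding the corresponding boundary for these quantifiers is a natural next problem.
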